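\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\Wsub}[1]{\mathcal W_{#1}(\mathfrak{sl}_4,f_{\rm sub})}

\title[An elementary proof of a Kazama--Suzuki duality]
{An elementary proof of the Kazama--Suzuki duality between
$\mathcal W_k(\mathfrak{sl}_4,f_{\rm sub})$ and the $N=2$ superconformal vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c and Kontrec determined when $\Wsub{k}$ and the $N=2$ vertex algebra
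$L^{N=2}_c$ are Kazama--Suzuki dual. We derive their theorem from the first three terms of
one operator product. The two levels are the roots of a quadratic equation, and one argument
constructs the duality at both. We also obtain a short proof of their classification of
irreducible highest weight modules at $k=-1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Kazama--Suzuki duality.}
The coset construction of Kazama and Suzuki \cite{KS} produces the $N=2$ algebra from affine
$\mathfrak{sl}_2$. It was inverted by Feigin, Semikhatov and Tipunin \cite{FST}, put in vertex
algebra form by Adamovi\'c \cite{A}, and extended to subregular $\W$-algebras and principal
$\W$-superalgebras by Creutzig, Genra and Nakatsuka \cite{CGN}. Adamovi\'c and Kontrec \cite{AK}
found a duality outside that series and proved the following. The definition is recalled in
Section~\ref{s:KS}.

\begin{Theorem}\label{main}
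Let $(k,c)\ne(-\frac83,0)$. Then $L^{N=2}_c$ and $\Wsub{k}$ are in Kazama--Suzuki duality if and
only if $(k,c)=(-1,-15)$ or $(k,c)=(-\frac73,1)$.
\end{Theorem}

At $(k,c)=(-\frac83,0)$ both algebras are $\C\one$ and the definition holds trivially. This pair
is tacitly discarded in \cite{AK}.

\medskip
\noindent{\bf Classifying the dualities.}
In \cite{AK} the Heisenberg cosets of the two algebras are matched using truncation curves of
Linshaw's algebra $\W(c,\lambda)$ \cite{Lin}. This leaves seven candidates, which are then tested
with Fehily's criterion for singular vectors \cite{Feh}. We compare two coefficients of an operator
product instead. They force $c=c_k$ and $\frac4{3k+8}=1+\frac3c$, where $c_k$ is the central charge
of $\Wsub{k}$. Hence $(k+1)(3k+7)=0$.

The argument of \cite{AK} treats Heisenberg vectors that are linear combinations of the given
currents. For these, Sections \ref{s:pre}--\ref{s:con} are a complete proof. The definition itself
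allows arbitrary Heisenberg vectors. This affects one lemma on degenerate cases, and we prove that
lemma in full generality in Appendix~\ref{app}.

\medskip
\noindent{\bf Constructing the dualities.}
For $k=-1$, the construction in \cite{AK} uses simple current extensions, the simplicity of the
universal $N=2$ algebra, and the weight three parafermion field. The level $-\frac73$ is handled
separately, with lattice algebras. We treat both levels together. Lemma~\ref{coset} shows that the
relevant commutants are simple and are generated by two vectors. The inverse embedding then requires
no operator product computation.

\medskip
\noindent{\bf Irreducible modules.}
Put
\[
g_1=\zeta+\tfrac{56}{25}x^3-6x^2+4x-\tfrac{12}5xy+3y,\qquad g_2=g_1-6x^2+18x+3y-15 .
\]
The zero sets of $g_1,g_2$ in $\C^3$ are the surfaces $S_1,S_2$ of \cite[Section 5]{AK}. We also
reprove the following result from there.

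\begin{Theorem}\label{modules}
The irreducible highest weight $\Wsub{-1}$-modules are the $L(x,y,\zeta)$ with $g_1g_2=0$. The top
space has dimension $1$ if $g_1=0$, and dimension $2$ otherwise.
\end{Theorem}

\noindent{\bf Earlier work used.}
The theorems and the formulas for the embeddings at $k=-1$ are due to \cite{AK}. Several of our tools
are also known.
Formula \eqref{tensor} is a truncation of the usual parafermion factorization.
Lemma~\ref{square} is a special case of \cite{Feh}; our direct proof is in the spirit of the Jacobi
identity computations in \cite{CL}.
The invariant form is used as in Lemma~\ref{null} in \cite{KMP}.
Lemma~\ref{graded} is a device of Moriwaki \cite[Section 3]{Mor}.
General simplicity theorems for Heisenberg cosets are in \cite{CKLR,CGN}, and the isotropic lattice of
Proposition~\ref{inverse} appears in \cite{CGN}.

Besides the defining relations, Sections \ref{s:pre}--\ref{s:con} quote only Li's theorem on invariant
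forms. Section~\ref{s:mod} and the appendix each quote one further result.

\medskip
\noindent{\bf Setup.}
\begin{itemize}
\item We write $\W=\Wsub{k}$ and $\N=L^{N=2}_c$ for the simple algebras. As in \cite{AK}, $k\ne-4$.
\item $Y(u,z)=\sum u_{(n)}z^{-n-1}$, and $V_n$ is the subspace of conformal weight $n$.
\item A Heisenberg vector is an even vector $h$ with $h_{(n)}h=\delta_{n,1}\langle h,h\rangle\one$ for
$n\ge0$ and $\langle h,h\rangle\neq0$. It generates the Heisenberg vertex algebra $M_h(1)$.
\item ``Generated'' means generated under all products $u_{(n)}v$, $n\in\Z$.
\end{itemize}

\section{Preliminaries}\label{s:pre}

\subsection{The lattice vertex superalgebras $\F_{\pm1}$}
For $\epsilon=\pm1$, let $\F_\epsilon$ be the vertex superalgebra of the lattice $\Z\varphi$ with
$\langle\varphi,\varphi\rangle=\epsilon$. We write $\varphi^\pm$ when both signs occur. We have
$\F_\epsilon=\bigoplus_n\F^n$, where $\F^n$ is the irreducible $M_\varphi(1)$-module generated by
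$e^{n\varphi}$. This vector has weight $\epsilon n^2/2$ and the parity of $n$.

For even vectors $a,S$, let $\Theta(a,S)$ stand for any power series of the form
\[
\Theta(a,S)=\one+za+z^2\bigl(\tfrac12\no{aa}+\tfrac12\partial a+S\bigr)+O(z^3).
\]
Then $Y(e^\varphi,z)e^{-\varphi}=z^{-\epsilon}\Theta(\varphi,0)$. Multiplying series, we see that
$Y(X^+,z)X^-=\kappa z^{-r}\Theta(a,S)$ implies
\begin{equation}\label{tensor}
Y(X^+\otimes e^\varphi,z)(X^-\otimes e^{-\varphi})=\pm\kappa z^{-r-\epsilon}\,\Theta(a+\varphi,S).
\end{equation}
The sign is $+$ if $X^\pm$ are even and $-$ if they are odd.

\subsection{The $N=2$ superconformal algebra}
The algebra $\N$ is the unique simple quotient of the universal algebra $V^{N=2}_c$. It is strongly
generated by a Virasoro vector $T$ of central charge $c$, an even primary vector $H$ of weight $1$ with
$\langle H,H\rangle=c/3$, and odd primary vectors $E,F$ of weight $\frac32$. For $n\ge0$ we have
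$H_{(n)}E=\delta_{n,0}E$, $H_{(n)}F=-\delta_{n,0}F$ and $E_{(n)}E=F_{(n)}F=0$. Finally,
\[
Y(E,z)F=\tfrac{2c}3z^{-3}\one+2z^{-2}H+z^{-1}(2T+\partial H)+O(1).
\]
If $c=0$, then $\N=\C\one$. If $c\ne0$, then $E,F$ generate $\N$, and the last relation is equivalent to
\begin{equation}\label{EF}
Y(E,z)F=\tfrac{2c}3z^{-3}\,\Theta(qH,qT^\perp),\qquad q=\tfrac3c,\quad T^\perp=T-\tfrac q2\no{HH}.
\end{equation}
Here $T^\perp$ is a Virasoro vector of central charge $c-1$, possibly zero. There is an automorphism with
$E\leftrightarrow F$ and $H\mapsto-H$.

\subsection{Kazama--Suzuki duality}\label{s:KS}
Following \cite{AK}, call $V$ the \emph{Kazama--Suzuki dual} of $U$ if there are Heisenberg vectors
$h_1\in U\otimes\F_1$ and $h_2\in V\otimes\F_{-1}$ such that, as vertex superalgebras,
\begin{equation}\label{KS}
V\cong\Com(M_{h_1}(1),U\otimes\F_1),\qquad U\cong\Com(M_{h_2}(1),V\otimes\F_{-1}).
\end{equation}
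Two algebras are in duality if one is the dual of the other. We do not assume that the isomorphisms
preserve conformal weights.

\subsection{The subregular $\W$-algebra}
We use the presentation of \cite{FS,Gen}, as written out in \cite[Section 3]{CL}. The algebra $\W$ is
strongly generated by even vectors $J,L,G^+,G^-,W$ of weights $1,2,2,2,3$. Their $J_{(0)}$-eigenvalues,
or charges, are $0,0,1,-1,0$. The conformal vector $L$ has central charge
\[
c_k=-\frac{(3k+8)(8k+17)}{k+4}.
\]
The vectors $J,G^\pm$ are primary, $\langle J,J\rangle=(3k+8)/4$, and
$J_{(n+1)}G^\pm=G^\pm_{(n)}G^\pm=0$ for $n\ge0$. Moreover,
\begin{align*}
G^+_{(3)}G^-&=\lambda\one,\qquad\text{where }\lambda=(k+2)(2k+5)(3k+8),\\
G^+_{(2)}G^-&=4(k+2)(2k+5)J,\\
G^+_{(1)}G^-&=(k+2)\bigl(6\no{JJ}+2(2k+5)\partial J-(k+4)L\bigr).
\end{align*}
Suppose $\lambda\ne0$. Then $G^+_{(0)}G^-$ equals $(k+2)W$ plus a normally ordered polynomial in $J,L$ and
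their derivatives, so $G^\pm$ generate $\W$. Put
\[
p=\frac4{3k+8},\qquad \beta=-\frac{k+4}{(2k+5)(3k+8)},\qquad L^\perp=L-\frac p2\no{JJ}.
\]
The Virasoro vector $L^\perp$ commutes with $J$ and has central charge $c_k-1$. The three products above
become
\begin{equation}\label{GG}
Y(G^+,z)G^-=\lambda z^{-4}\,\Theta(pJ,\beta L^\perp).
\end{equation}
By skew-symmetry, $Y(G^-,z)G^+=\lambda z^{-4}\Theta(-pJ,\beta L^\perp)$.

\subsection{Null vectors}
By \cite{Li}, a simple vertex operator algebra $V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\one$ and
$L_{(2)}V_1=0$ has a nondegenerate invariant bilinear form with $(\one,\one)=1$. This applies to $\W$.
The adjoint of $J_{(n)}$ is $-J_{(-n)}$, and that of $G^\pm_{(n)}$ is $G^\pm_{(2-n)}$. In particular, the
form pairs vectors of equal weights and opposite charges.

\begin{Lemma}\label{null}
We have $G^\pm=0$ if and only if $\lambda=0$, and $\W=\C\one$ if and only if $k=-\frac83$. If
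$k=-\frac73$ or $k=-\frac52$, then $L^\perp=0$.
\end{Lemma}

\begin{proof}
The first claim follows from $(G^+,G^-)=\lambda$. If $k\ne-\frac83$, then $J\ne0$. If $k=-\frac83$, then
$J$ is null, and so is $L$ because $c_k=0$; hence $\W=\C\one$. At the last two levels $c_k=1$. Then
$L^\perp$ is orthogonal to $L^\perp$, $\no{JJ}$ and $\partial J$, which span the neutral part of $\W_2$.
\end{proof}

\begin{Lemma}\label{square}
If $k=-1$ or $k=-\frac73$, then $G^\pm_{(-1)}G^\pm=0$.
\end{Lemma}

\begin{proof}
Put $a=pJ$ and $b=\frac12\no{aa}+\frac12\partial a+\beta L^\perp$. The commutator formula and \eqref{GG}
give
\begin{equation}\label{comm}
[G^+_{(0)},G^-_{(2)}]-[G^+_{(-1)},G^-_{(3)}]=\lambda\bigl(b_{(1)}-a_{(0)}+1\bigr),
\end{equation}
since the terms involving $G^+_{(0)}G^-$ cancel. Apply this to $G^+$, and let $v=G^+_{(-1)}G^+$. We have
$G^-_{(3)}G^+=\lambda\one$, $G^-_{(2)}G^+=-\lambda a$ and $G^+_{(0)}a=-pG^+$. So the left side gives
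$\lambda(p-1)G^++G^-_{(3)}v$. On $G^+$, the operator $a_{(0)}$ acts by $p$, and $b_{(1)}$ acts by
$\frac12p^2-\frac12p+\beta(2-\frac p2)$. Therefore
\[
G^-_{(3)}v=\tfrac\lambda2\,(p-4)(p-1-\beta)\,G^+ .
\]
This vanishes for $k=-\frac73$, where $p=4$, and for $k=-1$, where $p=\frac45$ and $\beta=-\frac15$. Thus
$v$ is orthogonal to $G^-_{(-1)}G^-$, which spans the space of weight $4$ and charge $-2$. Hence $v=0$.
The same computation applies with $G^+\leftrightarrow G^-$ and $J\mapsto-J$.
\end{proof}

\section{Classification of the dualities}\label{s:cl}

In this section we prove the ``only if'' part of Theorem~\ref{main}. Assume \eqref{KS} with
$\{U,V\}=\{\W,\N\}$. Put $A=U\otimes\F_1$, and let $\iota\colon V\to A$ be the resulting embedding. Let
$(j,X^+,X^-,\Delta)$ be $(J,G^+,G^-,2)$ if $V=\W$, and $(H,E,F,\frac32)$ if $V=\N$.

\subsection{Lowest components}
Write $u^{[n]}$ for the weight $n$ component of a vector $u$. The \emph{lowest component} of $u\neq0$ is
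its nonzero component of least weight.

\begin{Lemma}\label{graded}
Let $\psi\colon V\to B$ be a homomorphism to a vertex superalgebra graded by conformal weight. Suppose that
$X^\pm$ generate $V$ and that $\psi(X^\pm)\in B_{\ge\Delta}$. Then $\psi_0(v)=\psi(v)^{[n]}$, $v\in V_n$,
defines a weight-preserving embedding $\psi_0\colon V\to B$.
\end{Lemma}

\begin{proof}
If $u\in B_{\ge r}$ and $v\in B_{\ge s}$, then $u_{(n)}v\in B_{\ge r+s-n-1}$, and its component of weight
$r+s-n-1$ is $u^{[r]}_{(n)}v^{[s]}$. Hence $\psi(V_n)\subset B_{\ge n}$ for all $n$, and $\psi_0$ is a
homomorphism. It is injective because $V$ is simple.
\end{proof}

The algebra $A$ has nonnegative weights and $A_0=\C\one$. Its even vectors have integer weights. The space
$A_1=U_1\oplus\C\varphi$ has dimension at most two, and its zero modes kill $A_0\oplus A_1$. For even
$u\in A$, put $\bar u=u^{[1]}$.

\begin{Lemma}\label{low}
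Suppose $V\ne\C\one$.
\begin{enumerate}
\item The vectors $\bar h_1$ and $\overline{\iota j}$ are non-isotropic and form an orthogonal basis of
$A_1$. In particular, $U\ne\C\one$.
\item Suppose $X^\pm\ne0$, and let $x^\pm$ be the lowest component of $\iota X^\pm$. Then
\[
(\bar h_1)_{(0)}x^\pm=0,\qquad(\overline{\iota j})_{(0)}x^\pm=\pm x^\pm,\qquad \wt x^++\wt x^-\le2\Delta .
\]
Moreover, $x^\pm=u^\pm\otimes e^{\pm m\varphi}$ with $m\in\Z$, where $u^\pm\in U$ have opposite charges and
are killed by the positive modes of $U_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For even $u,v$ we have $(u_{(1)}v)^{[0]}=\bar u_{(1)}\bar v$. This gives (1), since $h_1$ and $\iota j$ are
commuting Heisenberg vectors.

Let $u$ be even and $n\ge0$. The component of $u_{(n)}\iota X^\pm$ of weight $\wt x^\pm-n$ is
$\bar u_{(n)}x^\pm$. Taking $u=h_1$ and $u=\iota j$ gives the two eigenvalue equations. By (1), it also shows
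that $x^\pm$ are highest weight vectors for the Heisenberg algebra of $A_1$, with opposite weights. So they
have the stated form. The inequality holds because $X^+_{(2\Delta-1)}X^-$ is a nonzero multiple of $\one$.
\end{proof}

\subsection{The quadratic equation}

\begin{Proposition}\label{quad}
Suppose $V=\W$ and $\lambda\ne0$. Then one of the following holds:
\begin{enumerate}
\item $(k,c)=(-1,-15)$ or $(k,c)=(-\frac73,1)$;
\item $k=-\frac73$, $\bar h_1\in\C H$, and $\W$ embeds in the even part of $\F_1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{low}, $c\ne0$. The vectors $x^\pm$ are even and are not killed by the zero modes of $A_1$. So
their weights are at least $2$, and hence equal to $2$. Lemma~\ref{graded} gives an embedding $\iota_0$ with
$\iota_0G^\pm=x^\pm$. Now $u^\pm\in\N$ have weight $2-m^2/2$. Since $\N_2$ is neutral, $m\ne0$.

If $|m|=2$, then $x^\pm\in\C e^{\pm m\varphi}$, so $\iota_0\W$ lies in the even part of $\F_1$. Also
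$\bar h_1\in\C H$ and $\iota_0J=\varphi/m$. Thus $\langle J,J\rangle=\frac14$, which means $k=-\frac73$. This
is (2).

If $|m|=1$, then after applying automorphisms of $\N$ and $\F_1$ we may assume that
$x^+\in\C E\otimes e^\varphi$ and $x^-\in\C F\otimes e^{-\varphi}$. Comparing \eqref{GG} with \eqref{EF} by
means of \eqref{tensor}, we get
\begin{equation}\label{match}
p\,\iota_0J=qH+\varphi,\qquad \beta\,\iota_0L^\perp=qT^\perp .
\end{equation}
Taking norms in the first equation gives $p=q+1$. In the second, $\beta q\ne0$, and both $\iota_0L^\perp$ and
$T^\perp$ satisfy $u_{(1)}u=2u$. So these two vectors are equal, and $c=c_k$. The equation $p=1+3/c_k$ reads
\[
(3k+4)(8k+17)=3(k+4),\qquad\text{that is,}\qquad(k+1)(3k+7)=0 .
\]
Since $c_{-1}=-15$ and $c_{-7/3}=1$, this is (1).
\end{proof}

\subsection{Degenerate cases}
Together with Proposition~\ref{quad}, the next lemma proves the ``only if'' part of Theorem~\ref{main}.

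\begin{Lemma}\label{deg}\leavevmode
\begin{enumerate}
\item[(a)] In case {\rm(2)} of Proposition~\ref{quad}, we have $c=1$.
\item[(b)] If $V=\W$ and $\lambda=0$, then $U=V=\C\one$.
\item[(c)] If $V=\N$, then $U=V=\C\one$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Here we take $h_1\in U_1+\C\varphi^+$ and $h_2\in V_1+\C\varphi^-$. Arbitrary $h_1,h_2$ are treated in
Appendix~\ref{app}.

In each $h_i$ the coefficient of $\varphi$ is nonzero. Otherwise $\W$ or $\N$ would contain $\F_{\pm1}$, and
hence odd vectors $u,v$ with $u_{(0)}v=\one$ or $u_{(-2)}v=\one$. This is impossible, since their odd vectors
have weights at least $\frac32$. In particular, the case in (a) does not occur.

In (b) we have $G^\pm=0$, so $J_{(0)}=0$ on $\W$, and the kernel of $(h_2)_{(0)}$ is purely even. Hence
$\N=\C\one$, and $\W=\C\one$ by Lemma~\ref{low}(1).

In (c), suppose $c\ne0$. Then $m$ is odd, and one of $x^\pm$ has weight at most $\frac32$. Its factor
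$u^\pm\in\W$ has weight at most $1$, so it is neutral. This contradicts $(h_1)_{(0)}x^\pm=0$. Hence
$\N=\C\one$ and $\W\cong\Com(M_\varphi(1),\F_{-1})=\C\one$.
\end{proof}

\section{The duality at $k=-1$ and $k=-\frac73$}\label{s:con}

Let $(k,c)$ be $(-1,-15)$ or $(-\frac73,1)$. In both cases
\begin{equation}\label{num}
\lambda\ne0,\qquad c=c_k,\qquad p=q+1,\qquad\beta L^\perp=qL^\perp .
\end{equation}
The last equation holds because $\beta=q$ for $k=-1$, and $L^\perp=0$ for $k=-\frac73$.

\subsection{Generators of the commutants}

\begin{Lemma}\label{coset}
Let $(V,j,X^+,X^-,\epsilon)$ be $(\W,J,G^+,G^-,-1)$ or $(\N,H,E,F,1)$, and put $h=j-\epsilon\varphi$. Then
$C=\Com(M_h(1),V\otimes\F_\epsilon)$ is simple and is generated by
$\widetilde X^\pm=X^\pm\otimes e^{\pm\varphi}$.
\end{Lemma}

\begin{proof}
The norm of $h$ is $-q/p$ or $p/q$, so $h$ is a Heisenberg vector. We have $\widetilde X^\pm\in C$ and
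\[
C\subset\ker h_{(0)}=\bigoplus_{n\in\Z}V^n\otimes\F^n,
\]
where $V^n$ is the subspace of charge $n$. Let $B\subset C$ be a nonzero subspace stable under the modes of
$\widetilde X^\pm$. It suffices to show $B=C$, since $B$ can be any nonzero ideal, or the subalgebra generated
by $\widetilde X^\pm$.

By \eqref{tensor}, that subalgebra contains $j/\langle j,j\rangle+\varphi$. This vector and $h$ span
$\C j+\C\varphi$. Hence the $M_h(1)$-module $I\cong M_h(1)\otimes B$ generated by $B$ is stable under the modes
of $\varphi$ and of $\widetilde X^\pm$. The $\F^n$ are inequivalent irreducible $M_\varphi(1)$-modules, so
$I=\bigoplus_nI^n\otimes\F^n$ for some subspaces $I^n\subset V^n$.

Let $u\in I^n$. The component of $Y(\widetilde X^\pm,z)(u\otimes e^{n\varphi})$ along $e^{(n\pm1)\varphi}$ is
$Y(X^\pm,z)u$, up to a sign and a power of $z$. So $\bigoplus I^n$ is stable under the modes of $X^\pm$. These
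vectors generate the simple algebra $V$, and thus $\bigoplus I^n=V$. Therefore $I=\ker h_{(0)}\supset C$. The
vectors of $I$ killed by all $h_{(n)}$ with $n>0$ are exactly those of $B$. Hence $C=B$.
\end{proof}

\subsection{Embedding of $\N$ into $\W\otimes\F_{-1}$}

\begin{Proposition}\label{direct}
Let $h=J+\varphi^-$. There is an isomorphism $\N\cong\Com(M_h(1),\W\otimes\F_{-1})$ given by
\[
E=G^+\otimes e^{\varphi^-},\quad F=\tfrac{2c}{3\lambda}\,G^-\otimes e^{-\varphi^-},\quad
H=\tfrac1q(pJ+\varphi^-),\quad T=L^\perp+\tfrac q2\no{HH}.
\]
\end{Proposition}

\begin{proof}
All four vectors lie in the commutant. Since $p-1=q$, we have $\langle H,H\rangle=c/3$, and $E,F$ have
$H$-charges $1,-1$ and are killed by the positive modes of $H$. The Virasoro vector $T$ has central charge
$c_k=c$. It differs from the conformal vector of $\W\otimes\F_{-1}$ by that of $M_h(1)$. So $H,E,F$ are primary
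for $T$, of weights $1,\frac32,\frac32$.

By Lemma~\ref{square}, $Y(G^\pm,z)G^\pm=O(z)$. This cancels the simple pole of
$Y(e^{\pm\varphi},z)e^{\pm\varphi}$, so $Y(E,z)E$ and $Y(F,z)F$ are regular. Finally, \eqref{EF} follows from
\eqref{tensor}, \eqref{GG} and \eqref{num}.

We obtain a homomorphism from $V^{N=2}_c$ to the commutant. By Lemma~\ref{coset}, it is onto and its image is
simple.
\end{proof}

\subsection{Embedding of $\W$ into $\N\otimes\F_1$}

\begin{Proposition}\label{inverse}
Let $h=H-\varphi^+$. There is an isomorphism $\W\cong\Com(M_h(1),\N\otimes\F_1)$ with
\[
G^+\mapsto E\otimes e^{\varphi^+},\quad G^-\mapsto-\tfrac{3\lambda}{2c}\,F\otimes e^{-\varphi^+},\quad
J\mapsto\tfrac1p(qH+\varphi^+),\quad L^\perp\mapsto T^\perp .
\]
\end{Proposition}

\begin{proof}
By Proposition~\ref{direct}, we may view the commutant $C$ inside $\W\otimes\F_{-1}\otimes\F_1$. By
Lemma~\ref{coset}, it is simple and is generated by $G^+\otimes t$ and $G^-\otimes t'$, where
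\[
t=e^{\varphi^-}\otimes e^{\varphi^+},\qquad t'=e^{-\varphi^-}\otimes e^{-\varphi^+}.
\]
The vector $\gamma=\varphi^-+\varphi^+$ is isotropic. So $t,t'$ generate the commutative vertex algebra
\[
R=\C[t^{\pm1},\gamma,\partial\gamma,\partial^2\gamma,\dots],\qquad\partial t=\gamma t,\quad t'=-t^{-1}.
\]
Setting $t=1$ and $\partial^n\gamma=0$ for $n\geq0$ defines a homomorphism $\pi\colon R\to\C$. The restriction of
$\mathrm{id}\otimes\pi\colon\W\otimes R\to\W$ to $C$ is surjective because $G^\pm$ generate $\W$. It is injective
because $C$ is simple. Its inverse is the required map. The images of $J$ and $L^\perp$ are read off as in
\eqref{match}, using \eqref{num}.
\end{proof}

Propositions \ref{direct} and \ref{inverse} prove the ``if'' part of Theorem~\ref{main}. For $k=-1$ they are
the embeddings of \cite{AK}, up to rescaling $E$ and $F$ in Proposition~\ref{direct}.

\section{Irreducible modules for $\Wsub{-1}$}\label{s:mod}

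Let $k=-1$ and $c=-15$. As in \cite{AK}, a vector $v$ has highest weight $(x,y,\zeta)$ if:
\begin{itemize}
\item the zero modes $J_{(0)},L_{(1)},W_{(2)}$ act on $v$ by $x,y,\zeta$, and the higher modes of $J,L,W$ kill $v$;
\item $G^+_{(n)}v=G^-_{(n+3)}v=0$ for $n\ge0$.
\end{itemize}
An irreducible module generated by such a vector is determined by $(x,y,\zeta)$ and is denoted
$L(x,y,\zeta)$. Its top space for $L_{(1)}-J_{(0)}$ is spanned by the vectors $(G^-_{(2)})^iv$, $i\ge0$.

At this level, \cite[Section 3]{CL} gives
\[
G^+_{(0)}G^-=W+\tfrac{56}{25}\no{JJJ}-\tfrac{12}5\no{LJ}+6\no{(\partial J)J}-\tfrac32\partial L
+\tfrac{16}5\partial^2J .
\]
The zero modes of the six fields on the right act on $v$ by $\zeta$, $x^3$, $xy+x$, $-x^2$, $-2y$ and $2x$.
The right side of \eqref{comm} acts on $v$ by $6x^2-18x-3y+15$. Hence
\begin{equation}\label{g}
G^+_{(0)}G^-_{(2)}v=g_1v,\qquad G^-_{(3)}G^+_{(-1)}v=-g_2v .
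\end{equation}

\begin{proof}[Proof of Theorem~\ref{modules}]
By Lemma~\ref{square}, $Y(G^\pm,z)^2=0$ on every $\W$-module. The vector $G^-_{(2)}v$ is killed by $G^+_{(n)}$
for $n\ge1$. Applying $\sum_nG^+_{(-1-n)}G^+_{(n)}=0$ to it gives $2g_1G^+_{(-1)}v=0$. By \eqref{g},
$g_1g_2=0$. Similarly, $\sum_nG^-_{(4-n)}G^-_{(n)}v=0$ gives $(G^-_{(2)})^2v=0$. So the top space is spanned by
$v$ and $G^-_{(2)}v$, and it has dimension $2$ if $g_1\ne0$.

It remains to construct the modules. By \cite{GK}, $V^{N=2}_c$ is simple unless $c=3-6r/s$ with coprime
positive integers $r,s$ and $s\ge2$. Thus $\N=V^{N=2}_{-15}$. So for any $\xi,\eta\in\C$ we have the twisted Verma
module $M$ over $\N$. It is generated by a vector $w$ on which the zero modes of $H,T$ act by $\xi,\eta$, which
is killed by their higher modes, and which satisfies $E_{(n)}w=F_{(n+2)}w=0$ for $n\ge0$.

Let $\W$ act on $M\otimes\F_1$ by Proposition~\ref{inverse}, and put $w_i=w\otimes e^{i\varphi}$ for $i=0,1$.
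Then
\[
Y(G^+,z)w_i=O(z^i),\qquad Y(G^-,z)w_i=O(z^{-2-i}).
\]
The vector $w_i$ spans the lowest weight space of its joint eigenspace for $H_{(0)}$ and $\varphi_{(0)}$, and the
modes of $J,L,W$ preserve this eigenspace. So $w_i$ is a highest weight vector. Its weight has
\[
x=\tfrac14(5i-\xi),\qquad y=\eta+\tfrac1{10}\xi^2+\tfrac25x^2,
\]
and these take all values in $\C^2$.

We have $G^-_{(2)}w_0=0$ and $G^+_{(-1)}w_1=0$. By \eqref{g}, the weight of $w_i$ satisfies $g_{i+1}=0$, and this
equation determines $\zeta$. So every zero of $g_1g_2$ occurs, as the weight of the irreducible quotient of
$\W w_0$ or $\W w_1$. Every zero of $g_1$ comes from $w_0$, and then the top space has dimension $1$.
\end{proof}

\appendix
\section{Arbitrary Heisenberg vectors}\label{app}

We prove Lemma~\ref{deg} with no assumption on $h_1,h_2$. Consider the tensor product of a lattice vertex
superalgebra and a Heisenberg vertex algebra. A vector in it has the form $u=\sum_\mu P_\mu e^\mu$, where the
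$P_\mu$ are polynomials in the creation operators. Its \emph{support} is $\{\mu\mid P_\mu\ne0\}$. Its
\emph{corners} are the vertices of the convex hull of the support.

\begin{Lemma}\label{corner}
If $\mu$ is a corner of $u$, then the $e^{2\mu}$-component of $Y(u,z)u$ has order at most
$\langle\mu,\mu\rangle$ at $z=0$.
\end{Lemma}

\begin{proof}
This component is
\[
Y(P_\mu e^\mu,z)P_\mu e^\mu=\pm z^{\langle\mu,\mu\rangle}
\exp\Bigl(\sum_{n>0}\mu_{(-n)}\frac{z^n}n\Bigr)Q(z)\,e^{2\mu},
\]
where $Q(z)$ is a Laurent series with polynomial coefficients. Let $P$ be the part of $P_\mu$ of top polynomial
degree $d$. Contractions lower the degree, so the degree $2d$ part of $Q(z)$ is $(e^{z\partial}P)P$. Its constant
term is $P^2\ne0$. Hence $Q(z)$ has order at most $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{deg}(b)]
Here $\W$ embeds in a Heisenberg vertex algebra $M$. Indeed, by Lemma~\ref{null}, $\W=\C\one$ for $k=-\frac83$ and
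$\W=M_J(1)$ for $k=-\frac52$. For $k=-2$, $\W$ is the tensor product of $M_J(1)$ and the simple Virasoro algebra of
central charge $-2$ \cite[Section 5.4]{CFLN}. The latter equals the universal Virasoro algebra, and it embeds in a
rank one Heisenberg algebra.

So $\N$ embeds in $M\otimes\F_{-1}$. The corners of a nonzero odd vector there have negative norm. Since $Y(E,z)E$
is regular, Lemma~\ref{corner} gives $E=0$. Thus $\N=\C\one$, and $\W=\C\one$ by Lemma~\ref{low}(1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{deg}(c)]
Suppose $c\ne0$, and use Lemma~\ref{low}. Then $\langle J,J\rangle\neq0$, so each $u^\pm$ has weight $0$ or at least
$2$. Also $m$ is odd and $\wt u^++\wt u^-+m^2\le3$. Hence $m=\pm1$, and one of $u^\pm$ lies in $\C\one$.

It follows that $x^+_{(2)}x^-=0$. As $E_{(2)}F=\frac{2c}3\one$, the inequality above must be strict. So both
$u^\pm$ lie in $\C\one$, and $x^+_{(0)}x^-$ is a nonzero multiple of $\one$. Put $\tau=\iota T$. From
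$E_{(0)}F=2T+\partial H$ we get $\tau^{[0]}\ne0$, and then $T_{(1)}T=2T$ gives $\bar\tau\ne0$.

On the other hand, $\bar\tau$ is orthogonal to $\bar h_1$, so it is a multiple of $\overline{\iota H}$. Moreover,
$T_{(0)}E=\partial E$ gives $\bar\tau_{(0)}x^+=0$. Thus $\bar\tau=0$, a contradiction.

Hence $\N=\C\one$, and $\W$ is the commutant of $h_2$ in $\F_{-1}$. By Lemma~\ref{corner}, every Heisenberg vector of
$\F_{-1}$ lies in $M_\varphi(1)$. As in Lemma~\ref{low}(1), two commuting ones would give orthogonal non-isotropic
vectors in $\C\varphi$. So $J$ is not a Heisenberg vector. This means $k=-\frac83$ and $\W=\C\one$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{deg}(a)]
Here $c\ne0$, and $\N$ embeds in the vertex superalgebra $V_\Lambda$ of the lattice
$\Lambda=\Z\alpha\oplus\Z\varphi$, where $\alpha=2\varphi^+$ and $\varphi=\varphi^-$. The norm of $r\alpha+s\varphi$
is $4r^2-s^2$. It is congruent to $3$ modulo $4$ for odd $s$, and to $0$ for even $s$.

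The lowest components of the images of $E,F$ have regular products with themselves. By Lemma~\ref{corner}, their
corners have norm at least $3$, so their weights are at least $\frac32$. By Lemma~\ref{graded}, we may therefore
assume that $\N\subset V_\Lambda$ with weights preserved. The corners of $E$ then have norm $3$, so they are among the
four points $\pm\alpha\pm\varphi$.

Suppose $c\ne1$, and put $X=E_{(-2)}E$ and $X'=F_{(-2)}F$. The $N=2$ relations give
\[
F_{(3)}X=2(c-1)E,\qquad X'_{(7)}X=F_{(2)}F_{(3)}X=\tfrac43c(c-1)\one,\qquad
H_{(1)}X'_{(6)}X=-2X'_{(7)}X .
\]
So $X'_{(6)}X$ is a nonzero vector of $\N_1=\C H$.

The modes of $E$ anticommute, so $Y(X,z)X=O(z)$. Since $X$ is even of weight $4$, its corners have norm $4$ or $8$.
The only such points of $\Lambda$ are $\pm\alpha$. The same holds for $X'$. Hence $X$, $X'$ and $H$ are supported on
$\Z\alpha$. As $H$ has weight $1$, it lies in $\C\alpha+\C\varphi$. From $H_{(0)}X=2X$ we get
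$\langle H,\alpha\rangle\ne0$.

Now $H_{(0)}E=E$ shows that the support of $E$ has at most one point on each of the lines $s=1$ and $s=-1$. So it
consists of corners, all with $r=\pm1$. Then $r$ is even on the support of $X$. This is a contradiction, since that
support contains $\alpha$ or $-\alpha$.
\end{proof}

\end{document}
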